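\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\nint}[1]{\left\lfloor #1 \right\rceil}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\theory}[1]{\mathrm{Th}(#1)}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title[Hardy field extensions of Presburger arithmetic]{A short proof of undecidability for extensions of Presburger arithmetic by Hardy field functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown and Konieczny proved that $\theory{\ZZ;<,+,\nint{f}}$ is undecidable for every Hardy field function $f$ of super-linear and polynomially bounded growth, where $\nint{f}$ is $f$ rounded to the nearest integer. We give a short proof, which defines multiplication by a single formula for all such $f$ and needs no analysis beyond the mean value theorem and L'H\^opital's rule. The same proof covers all super-linear Hardy field functions of sub-exponential growth and, after passing to the inverse, all sub-linear ones that grow faster than $\log x$.
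\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The integers with order and addition have a decidable first-order theory \cite{Pre29}, and decidability is lost once multiplication is added \cite{Chu36}. To prove an extension of Presburger arithmetic undecidable, it is therefore enough to define multiplication in it; many examples are collected in \cite{Bes01}. For the squaring function, the identity $(m+n)^2-m^2-n^2=2mn$ does this at once. Functions such as $x^{3/2}$ or $x\log x$ are harder to exploit, since their values have to be rounded.

Answering a question from \cite{Kon25}, Brown and Konieczny \cite{BK26} dealt with a large class of such functions. For a Hardy field function $f$ (see Section \ref{sec:hardy}), they showed that $\theory{\ZZ;<,+,\nint{f}}$ is undecidable if
\begin{equation}\label{eq:BK-A}
f(x)/x\to\infty \quad\text{and}\quad f(x)/x^d\to 0 \quad\text{for some integer } d\geq 2.
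\end{equation}
This is their main theorem. From it they deduced the same conclusion if
\begin{equation}\label{eq:BK-B}
f(x)/x^{\varepsilon}\to\infty \quad\text{for some } \varepsilon>0, \quad\text{and}\quad f(x)/x\to 0.
\end{equation}

Their proof of the main theorem has three cases. If $f$ grows strictly between $x^{k}$ and $x^{k+1}$ with $k\geq 2$, they use a theorem of Boshernitzan on distribution modulo $1$ to find long intervals on which $\nint{f}$ is a polynomial. If $f$ grows like $x^k$, they estimate iterated differences of a Taylor polynomial. If $f$ is sub-quadratic, they construct long intervals on which $\nint{f}$ is an arithmetic progression, and then extend the resulting partial multiplication. We know of no other proof. The recent undecidability results of \cite{KNO26,Nie26} rest on irregular behaviour of the added sequence, and are of a different nature.

\subsection{New Results}
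We give one short argument for all three cases. It makes no use of the degree $d$, and so proves more.

\begin{alphatheorem}\label{thm:A}
Let $f\colon[x_0,\infty)\to\RR$ be a Hardy field function with
\[
\lim_{x\to\infty}\frac{f(x)}{x}=\infty \qquad\text{and}\qquad \lim_{x\to\infty}\frac{\log f(x)}{x}=0.
\]
Then multiplication is definable in $(\ZZ;<,+,\nint{f})$, and $\theory{\ZZ;<,+,\nint{f}}$ is undecidable.
\end{alphatheorem}

Under \eqref{eq:BK-A} we have $0\leq\log f(x)\leq d\log x$ for large $x$, so Theorem \ref{thm:A} contains the main theorem of \cite{BK26}. It also answers the question asked there about growth between polynomial and exponential, if we read ``slower than exponential'' as $f(x)/c^x\to0$ for every real $c>1$. The next result contains the case \eqref{eq:BK-B}.

\begin{alphatheorem}\label{thm:B}
Let $f\colon[x_0,\infty)\to\RR$ be a Hardy field function with
\[
\lim_{x\to\infty}\frac{f(x)}{\log x}=\infty \qquad\text{and}\qquad \lim_{x\to\infty}\frac{f(x)}{x}=0.
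\]
Then multiplication is definable in $(\ZZ;<,+,\nint{f})$, and $\theory{\ZZ;<,+,\nint{f}}$ is undecidable.
\end{alphatheorem}

None of the four limits can be allowed to be an arbitrary positive real number. Indeed, the roundings of $x$, $2^x$ and $\log_2x+1/2$ are definable from addition and $n\mapsto 2^n$, and so give decidable theories by Sem\"enov's theorem \cite{Sem84}.

\subsection{Proof Outline}
Put $a=\nint{f}$. Given a large integer $u$, go to the first place where the gap between consecutive values of $a$ is at least $u$, and let $T(m,u)$ be the increase of $a$ over the next $m$ steps. Neighbouring gaps have ratio close to $1$, so $T(m,u)$ is asymptotic to $mu$ as $u\to\infty$. Hence $T(m,T(n,u))$ is asymptotic to $mnu$, and comparing it with $T(q,u)$ tells us whether $q=mn$. A wrong value of $q$ is off by about $u$ or more, while all errors, including those from rounding, are $o(u)$. This is why we never have to control the fractional parts of $f$.

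The ingredients have precedents. Choosing a point of prescribed slope and then moving a prescribed number of steps is the idea behind the sub-quadratic case in \cite{BK26}. It appears earlier in work of C\'egielski, Richard and Vsemirnov \cite[Section 3]{CRV06} on functions such as $n\lfloor\log n\rfloor$. In both papers the slope is determined by a factor of the product, which then has to be recovered exactly. Here the slope is an auxiliary variable tending to infinity, and the product comes from composition. That composing nearly linear maps multiplies their slopes is a classical idea, which underlies the construction of the Eudoxus reals \cite{Art04}. Related results on defining multiplication from non-linear growth are known for o-minimal structures \cite{Pos95,MS98}. Finally, the passage to the inverse function in Theorem \ref{thm:B} is taken from \cite{BK26}. No result of these papers is used in our proofs.

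\subsection{Future directions}
Our definition of multiplication uses universal quantifiers, so it does not address the following.

\begin{question}
For which $f$ in Theorem \ref{thm:A} is the existential theory of $(\ZZ;<,+,\nint{f})$ undecidable?
\end{question}

\subsection{Notation}
We write $\NN=\{0,1,2,\dots\}$ and $\nint{x}=\lceil x-1/2\rceil$; the proofs work with any rule for breaking ties. As in \cite{BK26}, the function $\nint{f}\colon\ZZ\to\ZZ$ sends $n$ to $\nint{f(n)}$ if $n\geq x_0$, and to $0$ otherwise. For $a\colon\ZZ\to\ZZ$ we put $\Delta a(n)=a(n+1)-a(n)$. All limits are taken at $+\infty$. ``Definable'' means first-order definable without parameters. Subtraction, absolute value and each integer constant are definable in $(\ZZ;<,+)$, and we use them freely.

\section{Hardy fields}\label{sec:hardy}

A \emph{Hardy field} is a set of germs at $+\infty$ of differentiable real functions which is a field under pointwise operations and is closed under differentiation. We identify a function with its germ, and call it a \emph{Hardy field function} if it lies in some Hardy field. Only one standard property of these fields is needed.

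\begin{lemma}\label{lem:limit}
Every element $h$ of a Hardy field is eventually monotone, and so has a limit in $[-\infty,\infty]$. If $h\to\infty$, then $h'$ is eventually positive.
\end{lemma}
\begin{proof}
The germ $h'$ is either zero or invertible. In the second case it is eventually continuous and nowhere zero, so it has constant sign. Both claims follow.
\end{proof}

We combine this with L'H\^opital's rule in the following form \cite[Thm.\ 5.13]{Rud76}. Let $\varphi$ and $\psi$ be differentiable on a half-line, with $\psi\to\infty$ and $\psi'>0$. If $\varphi'/\psi'$ has a limit in $[-\infty,\infty]$, then $\varphi/\psi$ has the same limit.

\begin{lemma}\label{lem:derivatives}
If $f$ is as in Theorem \ref{thm:A}, then $f'\to\infty$ and $f''/f'\to0$.
\end{lemma}
\begin{proof}
Since $f\to\infty$, both $f$ and $f'$ are eventually positive. Thus $f'$, $f'/f$ and $f''/f'$ lie in any Hardy field containing $f$, and have limits by Lemma \ref{lem:limit}. Three applications of L'H\^opital's rule give
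\[
\lim f'=\lim\frac{f(x)}{x}=\infty,\qquad
\lim\frac{f''}{f'}=\lim\frac{f'}{f}=\lim\frac{\log f(x)}{x}=0. \qedhere
\]
\end{proof}

\section{Proof of the super-linear case}

In this section we prove Theorem \ref{thm:A}. Say that a sequence $a\colon\ZZ\to\ZZ$ has \emph{property $S$} if
\[
\Delta a(n)\to\infty \qquad\text{and}\qquad \frac{\Delta a(n+1)}{\Delta a(n)}\to1.
\]
We first define multiplication from any such sequence, and then check that $\nint{f}$ is one.

\subsection{Emulating multiplication}

\begin{proposition}\label{prop:mult}
If $a$ has property $S$, then multiplication is definable in $(\ZZ;<,+,a)$, and $\theory{\ZZ;<,+,a}$ is undecidable.
\end{proposition}
\begin{proof}
For integers $m$ and $u$, put
\[
s(u)=\min\{k\in\NN \mid \Delta a(k)\geq u\},\qquad T(m,u)=a(s(u)+m)-a(s(u)).
\]
The minimum exists because $\Delta a\to\infty$. The function $s$ is definable, and hence so is $T$, as a function of both variables.

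We claim that for each fixed $m\geq1$,
\begin{equation}\label{eq:dilation}
\lim_{u\to\infty}\frac{T(m,u)}{u}=m.
\end{equation}
We have $s(u)\to\infty$, since $s(u)>K$ as soon as $u$ exceeds $\Delta a(0),\dots,\Delta a(K)$. For large $u$, the minimality of $s(u)$ therefore gives
\[
0<\Delta a(s(u)-1)<u\leq\Delta a(s(u)).
\]
The ratio of the two gaps here tends to $1$, so $\Delta a(s(u))/u\to1$. By property $S$ again, $\Delta a(s(u)+i)/u\to1$ for each fixed $i\geq0$. Summing over $0\leq i<m$ proves \eqref{eq:dilation}.

Now fix $m,n,q\geq1$. By \eqref{eq:dilation} we have $T(n,u)\to\infty$, and so, as $u\to\infty$,
\[
\frac{T(m,T(n,u))-T(q,u)}{u}
=\frac{T(m,T(n,u))}{T(n,u)}\cdot\frac{T(n,u)}{u}-\frac{T(q,u)}{u}
\longrightarrow mn-q.
\]
The limit is an integer. Hence the left side eventually has absolute value less than $1/2$ if $q=mn$, and greater than $1/2$ otherwise. In other words,
\begin{equation}\label{eq:formula}
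q=mn \iff \exists U\ \forall u\geq U\quad 2\abs{T(m,T(n,u))-T(q,u)}<u.
\end{equation}
This defines multiplication on the positive integers, and the rules of signs extend it to $\ZZ$. Substituting this definition into sentences reduces the undecidable theory $\theory{\ZZ;<,+,\times}$ to $\theory{\ZZ;<,+,a}$.
\end{proof}

\subsection{Rounding}
It remains to pass from derivatives to gaps. Bounded errors do no harm here.

\begin{lemma}\label{lem:rounding}
Let $g$ be twice differentiable on a half-line, with $g'\to\infty$ and $g''/g'\to0$. If $a\colon\ZZ\to\ZZ$ satisfies $a(n)=g(n)+O(1)$ as $n\to\infty$, then $a$ has property $S$.
\end{lemma}
\begin{proof}
By the mean value theorem, for large $n$ there is $\xi_n\in(n,n+1)$ with $\Delta a(n)=g'(\xi_n)+O(1)$. Hence $\Delta a(n)\to\infty$ and $\Delta a(n)/g'(\xi_n)\to1$. Since $(\log g')'=g''/g'\to0$ and $0<\xi_{n+1}-\xi_n<2$, the mean value theorem also gives $\log g'(\xi_{n+1})-\log g'(\xi_n)\to0$. Thus $g'(\xi_{n+1})/g'(\xi_n)\to1$, and so $\Delta a(n+1)/\Delta a(n)\to1$.
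\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:derivatives}, we may apply Lemma \ref{lem:rounding} with $g=f$ and $a=\nint{f}$. So $\nint{f}$ has property $S$, and Proposition \ref{prop:mult} completes the proof.
\end{proof}

\section{Proof of the sub-linear case}

For Theorem \ref{thm:B} we apply Lemma \ref{lem:rounding} to an inverse function. The two derivative conditions can be checked directly, so we do not need to know that the inverse lies in a Hardy field.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Since $f\to\infty$, Lemma \ref{lem:limit} provides an integer $n_0\geq x_0$ such that $f$ is twice differentiable and $f'>0$ on $[n_0,\infty)$. Put $h=1/f'$, which lies in any Hardy field containing $f$. By Lemma \ref{lem:limit} and L'H\^opital's rule, $\lim f'=\lim f(x)/x=0$, so $h\to\infty$.

Next, $h'$ has a limit $L\in[0,\infty]$ by Lemma \ref{lem:limit}. L'H\^opital's rule gives $h(x)/x\to L$, that is, $xf'(x)\to1/L$, where $1/0=\infty$ and $1/\infty=0$. Applying the rule once more, we get $f(x)/\log x\to1/L$. The hypothesis on $f$ now forces $L=0$.

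Let $g$ be the compositional inverse of the function $f+1/2$ on $[n_0,\infty)$. Then $g\to\infty$ and $g'=h\circ g$, so
\[
g'\to\infty \qquad\text{and}\qquad g''/g'=h'\circ g\to0.
\]
Consider the sequence
\[
b(m)=\min\{n\in\ZZ \mid n\geq n_0 \text{ and } \nint{f}(n)\geq m\},
\]
which is definable in $(\ZZ;<,+,\nint{f})$. For large $m$ we have $b(m)>n_0$, and so $\nint{f}(b(m)-1)\leq m-1$ and $\nint{f}(b(m))\geq m$. It follows that
\[
f(b(m)-1)+1/2\leq m\leq f(b(m))+1/2.
\]
Applying $g$ gives $b(m)-1\leq g(m)\leq b(m)$. By Lemma \ref{lem:rounding}, $b$ has property $S$. By Proposition \ref{prop:mult}, multiplication is definable in $(\ZZ;<,+,b)$, and hence in $(\ZZ;<,+,\nint{f})$. The theory of the latter structure is therefore undecidable.
\end{proof}

\end{document}
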